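\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\oo}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

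\begin{document}

\title[Classical invariant rings as pure subrings]{Classical invariant rings as pure subrings of regular rings in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which generic determinantal rings, Pfaffian rings, symmetric determinantal rings and Pl\"ucker rings over a field of characteristic $p>0$ are pure subrings of some regular ring. This answers a question of Hochster, Jeffries, Pandey and Singh. Apart from polynomial rings, the only such rings are those of matrices of rank at most one and, for $p$ odd, of symmetric matrices of rank at most two. We also show that the split quadric in $N\geq 3$ variables is a pure subring of a regular ring exactly when $N\leq 4$, or $N$ is odd and $p=2$. The obstruction is a finiteness theorem for maps from submodules of the injective hull of the residue field to local cohomology. For quadrics we violate it by an explicit construction, and for the symmetric determinant by means of Frobenius truncations and the Castelnuovo--Mumford regularity of divided powers on the projective plane.
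\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A ring map $R\to S$ is \defi{pure} if $M\to M\oo_R S$ is injective for every $R$-module $M$, as happens when $R$ is a direct summand of $S$. In characteristic zero, the invariant rings of the classical groups are direct summands of polynomial rings, and this accounts for many of their good properties \cite{HR}. In characteristic $p>0$ most of these properties persist, although there is usually no Reynolds operator. Hochster, Jeffries, Pandey and Singh \cite{HJPS} showed that the natural embeddings of these rings in polynomial rings are then rarely pure. They left open whether a \emph{different} embedding can be pure \cite[Section~1]{HJPS}, a problem also raised in \cite[Section~2]{Mal}. In this paper we solve it for all four classical families. We allow the larger ring to be any Noetherian regular ring, with no grading, finiteness or separability assumption on the embedding.

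\medskip

\noindent{\bf Classical invariant rings.} For a matrix of variables $X$, we write $I_t(X)$ for the ideal of $t\times t$ minors and, when $X$ is alternating, $\Pf_{2t}(X)$ for the ideal of Pfaffians of size $2t$.

\begin{theorem}\label{thm:main}
Let $\kk$ be a field of characteristic $p>0$, and let $t\geq 1$. Each of the following rings is a pure subring of a regular ring if and only if the stated condition holds.
\begin{enumerate}
\item $\kk[X]/I_{t+1}(X)$, for $X$ generic of size $m\times n$: \ $t=1$ or $t\geq\min(m,n)$.
\item $\kk[X]/\Pf_{2t+2}(X)$, for $X$ alternating of size $n\times n$: \ $n\leq 2t+1$.
\item $\kk[X]/I_{t+1}(X)$, for $X$ symmetric of size $n\times n$: \ $t=1$, or $t\geq n$, or $t=2$ and $p$ is odd.
\item The Pl\"ucker ring of $\Gr(d,n)$, for $1\leq d<n$: \ $d=1$ or $d=n-1$.
\end{enumerate}
\end{theorem}

When the condition holds, either the ring is a polynomial ring, or its natural embedding is pure by \cite[Theorem~1.1]{HJPS}. The new content is the converse. Two earlier obstructions are relevant.
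\begin{itemize}
\item Jeffries and Singh \cite{JS} obtained the conditions in (1)--(3) for direct summands of polynomial rings over the $p$-adic integers, by showing that Frobenius does not lift modulo $p^2$. This does not decide the question over a field, where an embedding need not lift.
\item N\'u\~nez-Betancourt \cite{NB} showed that the local cohomology of a pure subring of a regular ring of characteristic $p$ has finitely many associated primes. He deduced that a certain $F$-regular hypersurface is not such a subring. This test cannot detect $\Gr(2,4)$, since the same finiteness holds for Gorenstein rings of finite $F$-representation type \cite{TT}, such as quadrics.
\end{itemize}

\medskip

\noindent{\bf Quadrics.} We write
\[
Q_{2n}=\frac{\kk[x_1,y_1,\dots,x_n,y_n]}{(x_1y_1+\dots+x_ny_n)},\qquad
Q_{2n+1}=\frac{\kk[x_1,y_1,\dots,x_n,y_n,u]}{(x_1y_1+\dots+x_ny_n+u^2)},
\]
so that $Q_6$ is the Pl\"ucker ring of $\Gr(2,4)$. Over $\bb{C}$, the rings $Q_5$ and $Q_{2n}$ ($n\geq 2$) are direct summands of polynomial rings, and Mallory asked what happens in characteristic $p$ \cite[Section~4]{Mal}.

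\begin{theorem}\label{thm:quadrics}
Let $\kk$ have characteristic $p>0$, and let $N\geq 3$. The ring $Q_N$ is a pure subring of a regular ring if and only if $N\leq 4$, or $N$ is odd and $p=2$.
\end{theorem}

For even $N$, the failure of purity is witnessed by one ideal containment, which holds in every regular ring.

\begin{theorem}\label{thm:containment}
Let $S$ be a regular ring of characteristic $p>0$, let $n\geq 3$, and let $x_i,y_i\in S$ satisfy $x_1y_1+\dots+x_ny_n=0$. For all sufficiently large powers $q$ of $p$,
\[
(x_2y_2\cdots x_ny_n)^{q-1}\in(x_1^q,\dots,x_n^q,y_1^q,\dots,y_n^q).
\]
\end{theorem}

\begin{example}
In $Q_{2n}$ itself the containment fails for every $q$, by Lemma~\ref{lem:splitting}. It also fails for $n=2$ in $S=\kk[a,b,c,d]$: take $x_1=ac$, $y_1=bd$, $x_2=ad$, $y_2=-bc$.
\end{example}

\medskip

\noindent{\bf A finiteness theorem.} Huneke and Sharp \cite{HS} proved that local cohomology modules of regular rings of characteristic $p$ have finite Bass numbers. This passes to direct summands when the extension is module-finite \cite[Theorem~1.2]{NB}, but not in general: $Q_4$ is a direct summand of a polynomial ring, and it carries Hartshorne's example of an infinite dimensional socle \cite{Har}. We isolate a part of the Huneke--Sharp theorem that always descends.

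Let $R$ be a positively graded Gorenstein $\kk$-algebra with homogeneous maximal ideal $\m$. We write $E=H^{\dim R}_{\m}(R)$, and $\eta$ for a generator of the socle of $E$.

\begin{theorem}\label{thm:finiteness}
Suppose that $\kk$ has characteristic $p>0$, and that there is a regular $R$-algebra $S$ such that $\eta\oo 1\neq 0$ in $E\oo_R S$. Let $N$ be a quotient of a finite direct sum of copies of $E$, and let $\varepsilon\in N$. There is a finitely generated submodule $N'\subseteq N$ containing $\varepsilon$ such that, for every $i$ and every ideal $I\subseteq R$ generated by $i$ elements, the $R$-module
\[
\{\psi(\varepsilon):\psi\in\Hom_R(N',H^i_I(R))\}
\]
has finite length.
\end{theorem}

We prove Theorem~\ref{thm:finiteness} in Section~\ref{sec:finiteness} and apply it to quadrics in Section~\ref{sec:quadrics}. In Section~\ref{sec:generic} we deduce from Theorem~\ref{thm:containment} all of Theorem~\ref{thm:main} except the symmetric case in odd characteristic. That case is treated in Section~\ref{sec:symmetric}. There we use the formula of Gao and Raicu \cite{GR} for the regularity of divided powers of the cotangent bundle, along with their technique of filtering divided powers by Frobenius truncations.

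\section{Preliminaries}\label{sec:prelims}

All rings have characteristic $p>0$, regular rings are Noetherian, and $q=p^e$. We write $F$ for the natural Frobenius action on local cohomology, and $\mathfrak{a}^{[q]}$ for the ideal generated by the $q$-th powers of the elements of $\mathfrak{a}$. If $\mathfrak{a}$ kills a class $c$, then $\mathfrak{a}^{[q]}$ kills $F^e(c)$. Over a regular ring $S$ the Frobenius is flat \cite{Kun}, so for $c\in H^i_I(S)$ we have
\begin{equation}\label{eq:ann-frob}
\Ann_S F^e(c)=(\Ann_S c)^{[q]}.
\end{equation}
If $I\subseteq R$ is generated up to radical by $i$ elements, then $H^i_I(M)=H^i_I(R)\oo_R M$ for every $R$-module $M$.

\subsection{Pure extensions}\label{subsec:pure}

Faithfully flat maps and split inclusions are pure, and purity is preserved by composition and base change. It follows that if $R$ is a pure subring of a regular ring, then so are $R[1/h]$ for $h\in R$, polynomial rings over $R$, and pure subrings of $R$. If $R\to S$ is pure and $C^\bullet$ is a complex of $R$-modules, then $H^i(C^\bullet)\to H^i(C^\bullet\oo_R S)$ is injective \cite[Corollary~6.6]{HR}.

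Suppose that $R$ is graded and Gorenstein, so that $E$ is the injective hull of $R/\m$. By \cite[Proposition~6.11]{HR}, for a local $R$-algebra $S$ we have
\begin{equation}\label{eq:purity}
\eta\oo 1\neq 0\text{ in }E\oo_R S\quad\Longrightarrow\quad R_{\m}\to S\text{ is pure}.
\end{equation}
For a degree-preserving inclusion of positively graded normal $\kk$-algebras of finite type, the condition $\eta\oo1\neq 0$ implies that $R$ is a direct summand of $S$ \cite[Theorem~2.1]{HJPS}.

Our rings have the form $R_{\kk}=R_{\bb{F}_p}\oo\kk$, and the next lemma lets us choose the ground field.

\begin{lemma}\label{lem:field}
Suppose that $R_{\kk}$ is graded Gorenstein and is a pure subring of a regular ring. For $\kk'=\bb{F}_p$ and for $\kk'=\overline{\bb{F}}_p$, there is a regular local $R_{\kk'}$-algebra $S$ with $\eta\oo 1\neq 0$.
\end{lemma}

\begin{proof}
If $R_{\kk}\to S$ is pure then so is $R_{\bb{F}_p}\to S$, hence $\eta\oo 1\neq 0$. Localize $S$ at a prime in the support of $\eta\oo 1$, and pass to the strict henselization. The latter is regular, is faithfully flat over the localization, and contains $\overline{\bb{F}}_p$.
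\end{proof}

\subsection{Divided powers on the projective plane}\label{subsec:divided}

Let $\kk$ be algebraically closed, let $\mc{R}=\Omega^1_{\bb{P}^2}(1)$, and write $D^k$ for the $k$-th \defi{divided power} functor. We need the following case of \cite[Theorem~3.1 and Lemma~3.2]{GR}.

\begin{theorem}[Gao--Raicu]\label{thm:GR}
We have $H^2(\bb{P}^2,D^k\mc{R}(j))=0$ for $k\geq 0$ and $j\geq -2$. If $tp^a\leq k<(t+1)p^a$ with $1\leq t<p$, then $\reg(D^k\mc{R})=(t+1)p^a-1$. In particular, $H^1(\bb{P}^2,D^k\mc{R}(j))=0$ for $j\geq (t+1)p^a-2$.
\end{theorem}

\section{Maps into local cohomology}\label{sec:finiteness}

To prove the finiteness theorem, we localize $S$ until $E\oo_R S$ is supported at the closed point, and then bound the annihilators of all the elements $\psi(\varepsilon)$ at once.

\begin{proof}[Proof of Theorem~\ref{thm:finiteness}]
After localizing at a minimal prime of $\Ann_S(\eta\oo 1)$, we may assume that $(S,\n)$ is local and that $\mathfrak{a}=\Ann_S(\eta\oo 1)$ is $\n$-primary. By \eqref{eq:purity}, the map $R_{\m}\to S$ is pure. Since $R$ is graded, it follows that $R\to S$ is injective.

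By \eqref{eq:ann-frob}, the annihilator of $F^e(\eta)\oo 1$ in $S$ is $\mathfrak{a}^{[q]}$. An element of $R$ that kills every $F^e(\eta)$ therefore maps into $\bigcap_q\n^{[q]}=0$. So the classes $F^e(\eta)$ generate a graded submodule of $E$ with zero annihilator, which is all of $E$ by graded Matlis duality. It follows that every element of $E\oo_R S$ is killed by a power of $\n$, and the same is true for $N\oo_R S$.

Choose $\ell$ such that $\n^\ell(\varepsilon\oo 1)=0$ in $N\oo_R S$. The ideal $\n^\ell$ is finitely generated, and tensor products commute with direct limits. We can therefore find a finitely generated submodule $N'\subseteq N$ containing $\varepsilon$ such that
\[
\n^\ell(\varepsilon\oo 1)=0\quad\text{in }N'\oo_R S.
\]
Let $H=H^i_I(R)$, and let $A\subseteq H$ be the module in the statement. For every $a\in A$, the element $a\oo 1\in H\oo_R S=H^i_{IS}(S)$ is killed by $\n^\ell$. By \cite{HS}, the socle of $H^i_{IS}(S)$ is finite dimensional, so the submodule killed by $\n^\ell$ has finite length. Hence there is a finitely generated submodule $A'\subseteq A$ such that $A'$ and $A$ generate the same $S$-submodule of $H\oo_R S$.

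This says that $A/A'$ maps to zero in $(H/A')\oo_R S$, and purity gives $(A/A')_{\m}=0$. Since $A$ is killed by a power of $\m$, as $\varepsilon$ is, we get that $A=A'$ has finite length.
\end{proof}

\section{Quadric hypersurfaces}\label{sec:quadrics}

In this section we prove Theorems~\ref{thm:quadrics} and~\ref{thm:containment}. We work over $\kk=\bb{F}_p$, fix $l\geq 2$, and let
\[
R=P/(f),\qquad f=x_1y_1+\dots+x_ly_l+h,
\]
where $P$ and $h$ are as in one of the following two cases.
\begin{itemize}
\item The \defi{even case}: $P=\kk[x_0,y_0,\dots,x_l,y_l]$ and $h=x_0y_0$. Here $R=Q_{2l+2}$.
\item The \defi{odd case}: $p$ is odd, $P=\kk[x_1,y_1,\dots,x_l,y_l,u,\alpha,\beta]$ and $h=u^2$. Here $R=Q_{2l+1}[\alpha,\beta]$.
\end{itemize}
We give $\alpha,\beta$ degree $1$ and the other variables degree $2$. We also use a second grading, called the \defi{weight}, in which $x_1$ has weight $1$, $y_1$ has weight $-1$, and the other variables have weight $0$. We let
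\[
r=\text{the product of all the variables of }P\text{ other than }x_1,y_1.
\]
The first lemma is an instance of Fedder's construction of Frobenius splittings \cite{Fed}.

\begin{lemma}\label{lem:splitting}
The $R$-linear map $R\to F^e_*R$, $a\mapsto r^{q-1}a^q$, splits. Consequently $r^{q-1}\notin\m^{[q]}$, the map $c\mapsto r^{q-1}F^e(c)$ is injective on every $H^i_I(R)$, and $r^{q-1}F^e(\eta)$ is a non-zero scalar multiple of $\eta$.
\end{lemma}

\begin{proof}
The monomials with all exponents less than $q$ form a basis of $F^e_*P$ over $P$. Let $\tau:F^e_*P\to P$ extract the coefficient of $(x_1y_1r)^{q-1}$. The map $b\mapsto\tau(f^{q-1}b)$ induces a map $F^e_*R\to R$. It sends $r^{q-1}$ to $1$, because $(fr)^{q-1}$ has the same degree as $(x_1y_1r)^{q-1}$ and contains this monomial with coefficient $1$. For the last assertion, note that $\deg\eta=-\deg r$, so the non-zero class $r^{q-1}F^e(\eta)$ has the same degree as $\eta$.
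\end{proof}

We next define a parameter ideal $J$ and elements $z,g$ of $R$. In the even case, $J$ is generated by $x_0-y_0$ and the variables other than $x_0,y_0$, and
\[
z=x_0,\qquad g=\frac{r^{p-1}}{x_0}+\frac{r^{p-1}}{y_0}.
\]
In the odd case, $J$ is generated by the variables other than $u$, and
\[
z=u,\qquad g=\frac{r^{p-1}}{u}.
\]
In both cases $R/J=\kk[z]/(z^2)$. The following lemma has no analogue for $Q_4$.

\begin{lemma}\label{lem:g}
In the ring $R/\m^{[p]}$ we have $zg=r^{p-1}$ and $Jg=0$.
\end{lemma}

\begin{proof}
We compute modulo $\m^{[p]}$. We have $x_0g=y_0g=r^{p-1}$ in the even case, and $ug=r^{p-1}$ in the odd case. Every other variable that divides $r$ appears with exponent $p-1$ in each term of $g$, so it kills $g$.

It remains to consider $x_1$ and $y_1$. Since $l\geq 2$, we can write $g=(x_2y_2)^{p-1}g'$ in $P$. Modulo $\m^{[p]}$, the element $g'$ is killed by $h$ and by $x_iy_i$ for $3\leq i\leq l$. The relation $f=0$ then gives $x_2y_2g'=-x_1y_1g'$. Therefore $g=(-x_1y_1)^{p-1}g'$, which is killed by $x_1$ and $y_1$.
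\end{proof}

\begin{lemma}\label{lem:socle}
There is an ideal $I\subseteq R$, generated by $i$ elements that are homogeneous for the weight, such that $H^i_I(R)$ contains a non-zero class $c$ of negative weight with $\m c=0$.
\end{lemma}

\begin{proof}
In the even case, take $I=(x_0,\dots,x_l)$ and $c=[1/(x_0\cdots x_l)]$. Setting the $y_j$ to zero shows that $c\neq 0$. Clearly $x_jc=0$, and $y_jc=[f/(x_j\cdot x_0\cdots x_l)]=0$.

In the odd case, take
\[
I=(x_1,\dots,x_{l-1},\ x_l-\alpha^2,\ y_l+\beta^2,\ u-\alpha\beta),\qquad H=H^{l+2}_I(R).
\]
The generators of $I$, together with $y_1,\dots,y_{l-1},\alpha,\beta$, form a system of coordinates for $P$. Since $H$ is a quotient of $H^{l+2}_I(P)$, all its weights are negative. The subscheme $V(I)\subseteq\Spec R$ is an affine space of codimension $l+1$, which meets the singular locus only at the origin. Away from the origin $I$ is thus locally generated by $l+1$ elements, so $H$ is supported at $\m$. It now suffices to prove that $H\neq 0$, since we can then take $c$ to be a homogeneous element of its socle.

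Let $A=\kk[x_l,y_l,u,\alpha,\beta]/(x_ly_l+u^2)$, and let $I_0\subseteq A$ be generated by the last three generators of $I$. We have
\[
H/(y_1,\dots,y_{l-1})H=H^{l-1}_{(x_1,\dots,x_{l-1})}(\kk[x_1,\dots,x_{l-1}])\oo_{\kk}H^3_{I_0}(A).
\]
Map $A$ to $B=\kk[\alpha,\beta,\alpha',\beta']$ by $x_l\mapsto\alpha'^2$, $y_l\mapsto-\beta'^2$, $u\mapsto\alpha'\beta'$. The zero set of $I_0B$ is the union of the planes $(\alpha',\beta')=\pm(\alpha,\beta)$, which meet only at the origin because $p$ is odd. By the Mayer--Vietoris sequence,
\[
H^3_{I_0}(A)\oo_AB=H^3_{I_0B}(B)\simeq H^4_{(\alpha,\beta,\alpha',\beta')}(B)\neq 0,
\]
and so $H\neq 0$.
\end{proof}

\begin{proposition}\label{prop:quadric}
For every regular $R$-algebra $S$, we have $\eta\oo 1=0$ in $E\oo_R S$.
\end{proposition}

\begin{proof}
Let $\zeta\in E$ be the \v{C}ech class of the inverse of the product of the generators of $J$, so that we may take $\eta=z\zeta$. Since $R$ is Cohen--Macaulay, $E$ is the increasing union of the submodules
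\[
E_q=R\cdot F^e(\zeta)\simeq R/J^{[q]}.
\]
Let $c\in H^i_I(R)$ be as in Lemma~\ref{lem:socle}. As $\m^{[p]}$ kills $F(c)$, Lemma~\ref{lem:g} shows that the class $c'=gF(c)$ satisfies $Jc'=0$ and $zc'=r^{p-1}F(c)$. We can therefore define
\[
\psi_q:E_q\lra H^i_I(R),\qquad F^e(\zeta)\longmapsto F^e(c').
\]
By Lemma~\ref{lem:splitting}, $\eta$ is a non-zero scalar multiple of $r^{q-1}z^qF^e(\zeta)$. Hence $\psi_q(\eta)$ is a non-zero scalar multiple of
\[
r^{q-1}F^e(zc')=r^{pq-1}F^{e+1}(c).
\]
This class is non-zero, again by Lemma~\ref{lem:splitting}, and its weight is $pq$ times that of $c$. The classes $\psi_q(\eta)$ are thus linearly independent.

Every finitely generated submodule of $E$ lies in $E_q$ for all large $q$. So the conclusion of Theorem~\ref{thm:finiteness} fails for $N=E$ and $\varepsilon=\eta$, and its hypothesis must fail as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:containment}]
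Let $l=n-1$ and rename $x_n,y_n$ as $x_0,y_0$, so that $S$ is an algebra over the ring $R$ of the even case. By Proposition~\ref{prop:quadric}, $\eta\oo 1$ vanishes in $E_q\oo_R S=S/J^{[q]}S$ for all large $q$. This means that $r^{q-1}z^q\in J^{[q]}S$. Multiplying by $g^q$ and using Lemma~\ref{lem:g}, we obtain $r^{pq-1}\in\m^{[pq]}S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadrics}]
Suppose that $N\geq 5$, and that $N$ is even or $p$ is odd. If $Q_N$ were a pure subring of a regular ring, then so would be $Q_N[\alpha,\beta]$, and Lemma~\ref{lem:field} would contradict Proposition~\ref{prop:quadric}.

Conversely, $Q_3$ is a Veronese subring and $Q_4$ is a Segre product of polynomial rings, so both are direct summands of polynomial rings. For $p=2$, embed $Q_{2n+1}$ in $\kk[a_1,b_1,\dots,a_n,b_n]$ by
\[
x_i\mapsto a_i^2,\qquad y_i\mapsto b_i^2,\qquad u\mapsto a_1b_1+\dots+a_nb_n.
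\]
The class $\eta=[u/\prod x_iy_i]$ maps to $[\sum a_ib_i/\prod a_i^2b_i^2]\neq 0$, so the embedding splits by Section~\ref{subsec:pure}.
\end{proof}

\section{The generic determinant}\label{sec:generic}

We now treat the $3\times 3$ determinant, and then reduce Theorem~\ref{thm:main} to one remaining hypersurface. Over a regular local ring, a $3\times 3$ matrix of rank two has a kernel vector with coprime entries. Pairing it with a row of the matrix gives a relation to which Theorem~\ref{thm:containment} applies.

\begin{proposition}\label{prop:det3}
If $X$ is a generic $3\times 3$ matrix, then $R=\kk[X]/(\det X)$ is not a pure subring of a regular ring.
\end{proposition}

\begin{proof}
Suppose otherwise. By Lemma~\ref{lem:field} and \eqref{eq:purity}, we may assume that $\kk=\bb{F}_p$ and that $R_{\m}\to S$ is pure, with $S$ regular local.

Let $Y\subseteq\Spec R$ be the open set where $X$ has rank two. The kernel of $X$ is a line subbundle $\mc{K}\subseteq\mc{O}_Y^3$, and the coordinate projections give sections $z_1,z_2,z_3$ that generate $\mc{K}^{-1}$. Using the cover of $Y$ by the sets $\{z_i\neq 0\}$, we define
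\[
\gamma_q=\left[\frac{(z_2X_{12}\,z_3X_{13})^{q-1}}{(z_1z_2z_3)^q}\right]\in H^2(Y,\mc{K}^{q+2}).
\]

\medskip

\noindent{\bf Step 1: $\gamma_q=0$ for large $q$.} Since $R\to S$ is injective and $S$ is factorial, there is a non-zero vector $a\in S^3$ with $Xa=0$ whose entries have no common factor. As in Lemma~\ref{lem:socle}, the relation $\sum_ja_jX_{1j}=0$ implies that all the $a_j$ and $X_{1j}$ kill the class $[1/(a_1a_2a_3)]$. Their $q$-th powers then kill $[1/(a_1a_2a_3)^q]$, and Theorem~\ref{thm:containment} gives
\begin{equation}\label{eq:class-S}
\left[\frac{(a_2X_{12}\,a_3X_{13})^{q-1}}{(a_1a_2a_3)^q}\right]=0\quad\text{in }H^3_{(a)}(S)=H^2(\Spec S\setminus V(a),\mc{O})
\end{equation}
for large $q$.

Let $Y_S\subseteq\Spec S$ be the preimage of $Y$. On $Y_S$, the vector $a$ is a section of the line bundle $\mc{K}$ that vanishes on no divisor, so it vanishes nowhere. In the resulting trivialization, the pullback of $\gamma_q$ to $Y_S$ is the restriction of \eqref{eq:class-S}, hence is zero. Applying purity to the \v{C}ech complex of a finite affine cover of $Y$, we see that
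\[
H^2(Y,\mc{K}^{q+2})_{\m}\lra H^2(Y_S,\mc{K}^{q+2})
\]
is injective. As $\gamma_q$ is a homogeneous element of a graded $R$-module, it follows that $\gamma_q=0$.

\medskip

\noindent{\bf Step 2: $\gamma_q\neq 0$ for all $q$.} Let $B=Q_6/(y_1,y_2,y_3)^{2q-1}$, and let $Z$ be the complement of $V(x_1,x_2,x_3)$ in $\Spec B$. The matrix
\[
\begin{pmatrix} y_1&y_2-x_3&y_3+x_2\\ x_3&0&-x_1\\ -x_2&x_1&0\end{pmatrix}
\]
kills the column vector $(x_1,x_2,x_3)$, so its determinant is zero on $Z$. It has rank two at every point of $Z$, since the $y_i$ are nilpotent. We get a morphism $Z\to Y$ under which $\mc{K}$ is trivialized by $(x_1,x_2,x_3)$, and $\gamma_q$ pulls back to
\[
\left[\frac{\big(x_2(y_2-x_3)\,x_3(y_3+x_2)\big)^{q-1}}{(x_1x_2x_3)^q}\right]\in H^2(Z,\mc{O}_Z)=H^3_{(x_1,x_2,x_3)}(B).
\]
Grade this module by the degree in the $y_i$. In degree $2q-2$ it agrees with $H^3_{(x_1,x_2,x_3)}(Q_6)$, and the component of our class in that degree is
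\[
(x_2y_2x_3y_3)^{q-1}F^e\left[\frac{1}{x_1x_2x_3}\right].
\]
This is non-zero by Lemma~\ref{lem:splitting}, contradicting Step 1.
\end{proof}

The last hypersurface is handled by the next proposition, which we prove in Section~\ref{sec:symmetric}.

\begin{proposition}\label{prop:sym4}
If $p$ is odd and $X$ is a symmetric $4\times 4$ matrix of variables, then $\kk[X]/(\det X)$ is not a pure subring of a regular ring.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We explained in the introduction why the conditions are sufficient. Suppose that a ring $R$ on the list violates its condition and is a pure subring of a regular ring. We use the permanence properties of Section~\ref{subsec:pure} to reach a contradiction.

In case (4), we have $2\leq d\leq n-2$. Give the Pl\"ucker coordinate indexed by $\Sigma\subseteq\{1,\dots,n\}$ the degree
\[
\#\big(\{1,\dots,d-2\}\setminus \Sigma\big)+\#\big(\Sigma\cap\{d+3,\dots,n\}\big).
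\]
This defines a non-negative grading on $R$. Its degree zero part is a direct summand isomorphic to $Q_6$, which contradicts Theorem~\ref{thm:quadrics}.

In cases (1)--(3), consider the upper left square submatrix of $X$, of size $t+1$ in (1) and (3), and of size $2t+2$ in (2). Give its entries degree zero and the other variables degree one. Passing to the degree zero part, we may assume that $R$ is a hypersurface.

Next invert $X_{11}$ in (1) and (3), or $X_{12}$ in (2). Taking the Schur complement identifies the localization with a polynomial ring, with one variable inverted, over the hypersurface of the same type with parameter $t-1$. This extension is faithfully flat, so we may lower $t$. In (1) we reach $t=2$ and apply Proposition~\ref{prop:det3}. In (2) we reach $t=1$, where $R\simeq Q_6$. In (3) with $p$ odd we reach $t=3$ and apply Proposition~\ref{prop:sym4}.

In (3) with $p=2$ we reach $t=2$. Let $x_i=X_{ii}$, and let $y_i$ be the complementary principal $2\times 2$ minor. In characteristic two,
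\[
\det X=x_1y_1+x_2y_2+x_3y_3.
\]
The six forms $x_i,y_i$ are a system of parameters of $\kk[X]$, so $\kk[X]$ is free over $\kk[x_i,y_i]$. Hence $R$ is free over $Q_6$, and we contradict Theorem~\ref{thm:quadrics} once more.
\end{proof}

\section{The symmetric determinant}\label{sec:symmetric}

This section contains the proof of Proposition~\ref{prop:sym4}. We take $\kk=\overline{\bb{F}}_p$ with $p$ odd, and $R=\kk[X]/(\det X)$, where $X$ is symmetric of size $4\times 4$. This ring has dimension $9$. We will apply Theorem~\ref{thm:finiteness} to the ideal
\[
I=(X_{11},X_{22},X_{33},X_{14},X_{24},X_{34},X_{44}).
\]
We first express $H^7_I(R)$ and a suitable module $N$ through the first and second cohomology of one sheaf. We then construct connecting maps between the two, and show that they are bijective in a large range of degrees.

\subsection{An equivariant description of local cohomology}

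Let $V=\kk^2$, $G=\SL(V)$ and $W=\Sym^2V$. The space $W$ of binary quadratic forms has a non-degenerate invariant pairing with $\langle\varphi^2,\varphi'^2\rangle=(\varphi\wedge\varphi')^2$, and $G/\{\pm1\}=\SO(W)$. Let $T=\kk[W^4]$, with the $\bb{Z}^4$-grading by the degrees in the four vectors $v_1,\dots,v_4$. By \cite[Section~5]{DP}, the map $X_{ij}\mapsto\langle v_i,v_j\rangle$ identifies $R$ with the ring of invariants of $\operatorname{O}(W)=\SO(W)\times\{\pm1\}$. Splitting by the parity of the total degree, we get
\[
T^G=R\oplus M.
\]
The odd part $M$ is a finitely generated torsion-free $R$-module, and it is non-zero because it contains $v_1\wedge v_2\wedge v_3$. Therefore
\[
N=H^9_{\m}(M)=E\oo_RM
\]
is a non-zero quotient of a finite direct sum of copies of $E$.

Let $U\subseteq W^3$ be the open set where the Gram matrix of $v_1,v_2,v_3$ has rank at least two. Equivalently, the span of these forms contains a non-degenerate plane, or again, they have no common zero on $\bb{P}^1$. The map $U\to U/G$ is a principal $\SO(W)$-bundle, since $\SO(W)$ acts simply transitively on the pairs of vectors with a given invertible Gram matrix. For an $\SO(W)$-equivariant quasi-coherent sheaf $\mc{F}$ on $U$, we write $h^i(\mc{F})$ for the $i$-th cohomology group of its descent to $U/G$. We set
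\[
\Lambda=H^3_{(X_{11},X_{22},X_{33})}(\kk[W^3]),\qquad \Gamma=H^3_{\{0\}}(\kk[W])=\bigoplus_{d\geq 0}\Gamma_d,
\]
where the last copy of $W$ corresponds to $v_4$. Here $\Gamma_d=(\kk[W]_d)^\vee=D^dW$ has degree $-3-d$ in $v_4$, and $\Gamma_d=0$ for $d<0$. We regard $\Lambda$ as a sheaf on $U$, and $\Lambda\oo\Gamma$ as a sheaf of $\mc{O}_U\oo\kk[W]$-modules.

\begin{lemma}\label{lem:h1-h2}
As $\bb{Z}^4$-graded $R$-modules, the even part of $h^1(\Lambda\oo\Gamma)$ is $H^7_I(R)$, and the odd part of $h^2(\Lambda\oo\Gamma)$ is $N$.
\end{lemma}

\begin{proof}
Let $Z$ be the zero set of $I$ in the punctured spectrum of $T^G$. At a point of $Z$, the upper left $3\times 3$ block of $X$ is non-zero and has zero diagonal, so its rank is at least two. Hence $Z$ lies in the open set $(U\times W)/G$.

An isotropic vector of $W$ that is orthogonal to a non-degenerate plane is zero. The preimage of $Z$ in $U\times W$ is therefore cut out set-theoretically by $X_{11},X_{22},X_{33}$ and the three coordinates of $v_4$. These form a regular sequence, so the only non-zero local cohomology sheaf along this preimage is $\Lambda\oo\Gamma$, in degree $6$. By descent, the group $H^j_Z$ of the structure sheaf of the punctured spectrum is $h^{j-6}(\Lambda\oo\Gamma)$. We obtain exact sequences
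\[
H^j_{\m}(T^G)\to H^j_I(T^G)\to h^{j-6}(\Lambda\oo\Gamma)\to H^{j+1}_{\m}(T^G)\to H^{j+1}_I(T^G).
\]
For $j=7$, take even parts and use $H^7_{\m}(R)=H^8_{\m}(R)=0$. For $j=8$, take odd parts and use the fact that $I$ has seven generators.
\end{proof}

\subsection{Vanishing on the projective plane}

Let $\Omega\subseteq V^3$ be the set of triples $(\varphi_1,\varphi_2,\varphi_3)$ that span $V$. The functions $\varphi_i\wedge\varphi_j$ make $\Omega$ a principal $G$-bundle over $\bb{A}^3\setminus\{0\}$. We use the $\bb{Z}^3$-grading by the degrees in the $\varphi_i$. We write $\ee_1,\ee_2,\ee_3$ for the standard basis of $\bb{Z}^3$, $\one=(1,1,1)$, and $|\mu|=\mu_1+\mu_2+\mu_3$.

For a graded equivariant vector bundle $\mc{V}$ on $\Omega$, let $H^i(\mc{V})$ be the cohomology of its descent to $\bb{A}^3\setminus\{0\}$, which vanishes for $i\geq 3$. For a $G$-module $L$ we write $H^i(L)=H^i(L\oo\mc{O}_\Omega)$, and $L^{(e)}$ for the $e$-th Frobenius twist, so that $F^{e*}(L\oo\mc{O})=L^{(e)}\oo\mc{O}$. Taking the symmetric square in the exact sequence
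\[
0\lra\mc{O}(-\one)\lra\bigoplus_a\mc{O}(-\ee_a)\xrightarrow{(\varphi_1,\varphi_2,\varphi_3)} V\oo\mc{O}\lra 0
\]
gives a resolution on $\Omega$,
\begin{equation}\label{eq:res-W}
0\lra\bigoplus_a\mc{O}(-\one-\ee_a)\lra\bigoplus_{a\leq b}\mc{O}(-\ee_a-\ee_b)\lra W\oo\mc{O}\lra 0.
\end{equation}

\begin{lemma}\label{lem:plane}
Let $L$ be a finite dimensional $G$-module, and let $i\in\{1,2\}$.
\begin{enumerate}
\item There is a constant $C$ such that $H^i(L)_\mu=0$ whenever some $\mu_j>C$.
\item If all the weights of $L$ are less than $2q$, and $|\mu|\geq 5q$, then
\[
H^i(L)_\mu=H^i(L\oo W^{(e)})_\mu=0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first cohomology of a vector bundle on $\bb{A}^3\setminus\{0\}$ is finite dimensional. The descent of $L\oo\mc{O}$ is a quotient of a finite sum of shifts of $\mc{O}$, so $H^2(L)$ is a quotient of a finite sum of shifts of $H^2(\mc{O})$. Finally, $H^2(\mc{O})$ lives in degrees with all coordinates negative.

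(2) The module $V$ gives rise to the rank two quotient bundle $\mc{R}^\vee\simeq\mc{R}(1)$ on $\bb{P}^2$, whose sections $\varphi_i$ have total degree one. Sections of $\mc{O}_{\bb{P}^2}(1)$ have total degree two. The part of $H^i(D^kV)$ of total degree $b$ is therefore zero if $b+k$ is odd, and otherwise it is
\[
H^i\left(\bb{P}^2,D^k\mc{R}\left(\tfrac{b+k}{2}\right)\right).
\]
By Theorem~\ref{thm:GR}, this vanishes for $i=2$ and $b\geq 0$. It also vanishes for $i=1$, $k<2q$ and $b\geq 3q$. Indeed, if $k\geq q$ then the twist is at least $2q$ and the regularity is $2q-1$, while if $k<q$ then the twist is at least $q$ and the regularity is less than $q$.

The simple $G$-module of highest weight $k$ is a quotient of $D^kV$. Since $H^2$ is right exact, we get $H^2(L')_\mu=0$ for $|\mu|\geq 0$, first for simple modules $L'$ and then for all finite dimensional ones. In these degrees $H^1$ is then right exact as well, and we get in the same way that $H^1(L)_\mu=0$ for $|\mu|\geq 3q$.

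Now pull back \eqref{eq:res-W} by $F^e$ and tensor with $L$. This places $H^1(L\oo W^{(e)})_\mu$ between groups $H^1(L)$ in total degree $|\mu|-2q\geq 3q$ and groups $H^2(L)$ in total degree $|\mu|-4q\geq 0$. All of these vanish.
\end{proof}

We transfer this information to $U$ by the finite map
\[
\sigma:\Omega\lra U,\qquad(\varphi_1,\varphi_2,\varphi_3)\longmapsto(\varphi_1^2,\varphi_2^2,\varphi_3^2).
\]
Inequalities between multidegrees are understood coordinatewise.

\begin{lemma}\label{lem:transfer}
Let $\mc{V}$ be a graded $\SO(W)$-equivariant vector bundle on $U$, and let $\nu\in\bb{Z}^3$. If $H^i(\sigma^*\mc{V})_\mu=0$ for all $\mu\geq 2\nu$, then $h^i(\Lambda\oo\mc{V})_\nu=0$.
\end{lemma}

\begin{proof}
Let $\overline{\mc{O}}=\mc{O}_U/(X_{11},X_{22},X_{33})$. The filtration of $\Lambda$ by pole order is exhaustive, and its quotients are direct sums of sheaves
\[
\overline{\mc{O}}\cdot X_{11}^{-m_1}X_{22}^{-m_2}X_{33}^{-m_3},\qquad m\in\bb{Z}_{>0}^3.
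\]
Squaring identifies $\kk[W]/(\langle v,v\rangle)$ with the even part of $\kk[V]$. Hence $\overline{\mc{O}}$ is the summand of $\sigma_*\mc{O}_\Omega$ of even degree in each $\varphi_j$. After tensoring with $\mc{V}$, the displayed sheaf therefore has $i$-th cohomology $H^i(\sigma^*\mc{V})_{2\nu+4m}=0$ in degree $\nu$. The lemma follows because cohomology commutes with direct limits.
\end{proof}

\subsection{The connecting map}

We need two ingredients: an extension of vector bundles on $U$, and a multiplication map on $\Gamma$.

\begin{lemma}\label{lem:extension}
There is a graded equivariant vector bundle $\mc{E}$ on $U$ that fits in exact sequences
\begin{gather}
0\lra\bigoplus_{i<j}\mc{O}_U(-\ee_i-\ee_j)\lra\bigoplus_iW\oo\mc{O}_U(-\ee_i)\lra\mc{E}\lra 0,\label{eq:res-E}\\
0\lra\mc{O}_U(-\one)\lra\mc{E}\lra\Sym^4V\oo\mc{O}_U\lra 0.\label{eq:ext-E}
\end{gather}
\end{lemma}

\begin{proof}
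We omit the graded shifts, which are those of a Koszul complex. The forms $v_1,v_2,v_3$ have no common zero on $U\times\bb{P}^1$, so their Koszul complex
\[
0\lra\mc{O}_{\bb{P}^1}(-2)\lra\mc{O}_{\bb{P}^1}^{\oplus 3}\lra\mc{O}_{\bb{P}^1}(2)^{\oplus 3}\lra\mc{O}_{\bb{P}^1}(4)\lra 0
\]
is exact there. Let $\mc{Z}$ be the image of the middle map, and let $\pi$ be the projection to $U$. Pushing forward the two resulting short exact sequences, we get $R^1\pi_*\mc{Z}=0$ and
\begin{gather*}
0\lra\mc{O}_U^{\oplus 3}\lra\pi_*\mc{Z}\lra R^1\pi_*\mc{O}_{\bb{P}^1}(-2)=\mc{O}_U\lra 0,\\
0\lra\pi_*\mc{Z}\lra(W\oo\mc{O}_U)^{\oplus 3}\lra\Sym^4V\oo\mc{O}_U\lra 0.
\end{gather*}
We take $\mc{E}=(W\oo\mc{O}_U)^{\oplus 3}/\mc{O}_U^{\oplus 3}$.
\end{proof}

The square $v_4^2$ is an invariant element of $\Sym^4V\oo\kk[W]_2$. If $a,b,c$ are the coefficients of $v_4$, then those of $v_4^2$ are
\[
g_0=a^2,\quad g_1=2ab,\quad g_2=b^2+2ac,\quad g_3=2bc,\quad g_4=c^2.
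\]
Multiplication by $(g_0^q,\dots,g_4^q)$ defines an equivariant $\kk[W]$-linear map
\[
\rho:\Gamma\lra(\Sym^4V)^{(e)}\oo\Gamma,\qquad\text{with components }\rho_d:\Gamma_d\lra(\Sym^4V)^{(e)}\oo\Gamma_{d-2q}.
\]

\begin{lemma}\label{lem:rho}
The map $\rho_d$ is surjective for $d<3q$. For every $d$, the $G$-module $K_d=\ker(\rho_d)$ has a filtration whose quotients have the form $L$ or $L\oo W^{(e)}$, where all the weights of $L$ are less than $2q$.
\end{lemma}

\begin{proof}
The dual of $\rho_d$ sends a tuple $(h_i)$ of forms of degree $d-2q$ to $\sum h_ig_i^q$. If $d-2q<q$, then this map is injective, because the $g_i$ are linearly independent over $\kk$ and the monomials of degree less than $q$ are linearly independent over $\kk[a^q,b^q,c^q]$.

The module $K_d$ is dual to the degree $d$ part of $\kk[W]/(g_0^q,\dots,g_4^q)$. Since $p$ is odd, $\kk[W]/(g_0,\dots,g_4)$ has Hilbert function $1,3,1$, and its graded pieces are the $G$-modules $\kk$, $W^\vee\simeq W$, and $\kk$. By the flatness of Frobenius, $\kk[W]/(g_0^q,\dots,g_4^q)$ has a graded filtration whose quotients, up to shifts, are $B$, $B\oo W^{(e)}$ and $B$, where
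\[
B=\kk[a,b,c]/(a^q,b^q,c^q).
\]
The weights of $W$ are $2,0,-2$, so those of $B$ have absolute value at most $2q-2$. Dualizing in degree $d$ finishes the proof.
\end{proof}

Pull back \eqref{eq:ext-E} by $F^e$, tensor with $\Gamma$, and let $\mc{C}=\bigoplus_d\mc{C}_d$ be the fiber product of
\[
\mc{O}_U\oo\Gamma\xrightarrow{\ \rho\ }\mc{O}_U\oo(\Sym^4V)^{(e)}\oo\Gamma\longleftarrow F^{e*}\mc{E}\oo\Gamma.
\]
This is an equivariant sheaf of $\mc{O}_U\oo\kk[W]$-modules. Its two projections give exact sequences of vector bundles
\begin{gather}
0\lra\mc{O}_U(-q\one)\oo\Gamma_{d-2q}\lra\mc{C}_d\lra\mc{O}_U\oo\Gamma_d\lra 0,\label{eq:C1}\\
0\lra\mc{O}_U\oo K_d\lra\mc{C}_d\lra F^{e*}\mc{E}\oo\Gamma_{d-2q}\lra 0\qquad(d<3q).\label{eq:C2}
\end{gather}
We tensor \eqref{eq:C1} with $\Lambda$ and sum over $d$. The connecting map
\[
\lambda_q:h^1(\Lambda\oo\Gamma)\lra h^2(\Lambda\oo\Gamma)
\]
is then $T^G$-linear, and homogeneous of degree $(-q,-q,-q,2q)$.

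\begin{proposition}\label{prop:lambda}
Fix $s\geq 0$. For all sufficiently large $q$, the map $\lambda_q$ restricts to an isomorphism of $T^G$-modules
\[
h^1(\Lambda\oo\Gamma)_{\geq(q-s,\,q-s,\,q-s,\,-2q-s)}\ \simeq\ h^2(\Lambda\oo\Gamma)_{\geq(-s,\,-s,\,-s,\,-s)}.
\]
\end{proposition}

\begin{proof}
By the long exact sequence associated to \eqref{eq:C1}, it is enough to show that $h^i(\Lambda\oo\mc{C}_d)_\nu=0$ for $i=1,2$, $d\leq 2q+s$ and $\nu\geq(q-s)\one$. We may assume that $q>s$, so that \eqref{eq:C2} applies. By Lemma~\ref{lem:transfer}, we are reduced to proving that for $i=1,2$ and $\mu\geq(2q-2s)\one$,
\begin{equation}\label{eq:two-vanishings}
H^i(K_d)_\mu=0\qquad\text{and}\qquad H^i(F^{e*}\sigma^*\mc{E}\oo\Gamma_{d-2q})_\mu=0.
\end{equation}
For large $q$ we have $|\mu|\geq 6q-6s\geq 5q$, so the first vanishing follows from Lemma~\ref{lem:rho} and Lemma~\ref{lem:plane}(2).

For the second, combine the pullback of \eqref{eq:res-E} with \eqref{eq:res-W}. We find that $\sigma^*\mc{E}$ is obtained by successive cokernels of injections from sums of line bundles $\mc{O}(-\delta)$, where $\delta$ is one of
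\[
2\ee_j+2\ee_k,\qquad 2\ee_j+\ee_a+\ee_b,\qquad 2\ee_j+\ee_a+\one.
\]
These short exact sequences of vector bundles stay exact after applying $F^{e*}$ and tensoring with $\Gamma_{d-2q}$. It thus suffices to show that
\[
H^i(\Gamma_{d-2q})_{\mu-q\delta}=0\qquad\text{for all }i\geq 1\text{ and all such }\delta.
\]
Each $\delta$ in the list has a coordinate that is at most $1$, so $\mu-q\delta$ has a coordinate that is at least $q-2s$. The module $\Gamma_{d-2q}$ is zero or one of $\Gamma_0,\dots,\Gamma_s$, a list that does not depend on $q$. Lemma~\ref{lem:plane}(1) therefore gives the second vanishing in \eqref{eq:two-vanishings} for large $q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sym4}]
Suppose that the proposition is false. By Lemma~\ref{lem:field}, the ring $R$ of this section satisfies the hypothesis of Theorem~\ref{thm:finiteness}. Choose a non-zero homogeneous $\varepsilon\in N$, and let $N'$ be the finitely generated submodule provided by that theorem. Choose $s$ such that $N'\subseteq N_{\geq(-s,-s,-s,-s)}$.

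For all large $q$, the inverse of the isomorphism in Proposition~\ref{prop:lambda} raises the total degree by $q$. Since $q$ is odd, it takes the odd part of $h^2$ to the even part of $h^1$. By Lemma~\ref{lem:h1-h2}, it restricts to an injective $R$-linear map
\[
\psi_q:N'\lra H^7_I(R).
\]
The classes $\psi_q(\varepsilon)$ are non-zero and have pairwise distinct degrees. They cannot all lie in a module of finite length, which contradicts Theorem~\ref{thm:finiteness}.
\end{proof}

\end{document}
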